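\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\dW}{d_{\mathcal W}}
\newcommand{\sT}{\mathsf T}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hartree dynamics beyond radial and finite-mass data]{Global dynamics above the ground state for the energy-critical Hartree equation beyond radial and finite-mass data}
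\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Liu and Xu classified the radial solutions of the focusing energy-critical Hartree equation in dimension $d\ge5$ with energy at most slightly above that of the ground state, assuming finite mass for the blow-up. We prove the scattering half of their theorem, including its one-pass property, with no symmetry. We prove the whole theorem with no condition on the mass, and with radial symmetry weakened to invariance under a compact group whose nonzero orbits have positive dimension (dimension at least two if $d=5$). In even dimensions, invariance under a single circle of rotations is enough. In these classes the trapped solutions form a Lipschitz hypersurface which locally separates scattering from blow-up. We also obtain finite time blow-up for data with no symmetry and possibly infinite mass, provided they have one angular derivative in the energy space. The main tool is an untruncated virial identity for the difference between the solution and a free wave chosen in phase space.
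\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the focusing Hartree equation
\begin{equation}\label{eq}
i\partial_tu+\Delta u+\big(|x|^{-4}*|u|^2\big)u=0,\qquad u(0)=u_0\in\dot H^1(\R^d),\quad d\ge5,
\end{equation}
a mean-field model for bosons with an attractive pair potential. Complex conjugation turns it into the equation written in \cite{LLX}. Throughout, $\|f\|:=\|\nabla f\|_{L^2}$.

The solution exists on a maximal interval $I(u)=(-T_-(u),T_+(u))$, see \cite{Caz,MXZ1}, and it conserves the energy
\[
E(u):=\frac12\|u\|^2-\frac14P(u),\qquad P(u):=\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|^4}\,dx\,dy.
\]
It \emph{scatters} forward if $T_+=\infty$ and $e^{-it\Delta}u(t)$ converges in $\dot H^1$ as $t\to\infty$. The symmetries of \eqref{eq} are the time translations, the time reversal $u\mapsto\overline{u(-t)}$, the action of $O(d)$, and the maps
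\[
\sT_pf(x):=e^{i\theta}e^{\frac{d-2}2\sigma}f\big(e^\sigma(x-y)\big),\qquad p=(\theta,y,\sigma)\in(\R/2\pi\mathbb Z)\times\R^d\times\R,
\]
combined with $t\mapsto e^{2\sigma}t$. All of them preserve $\|\cdot\|$ and $E$.

The ground state is the stationary solution $W=c_d(1+|x|^2)^{-(d-2)/2}$. The function $W$ is optimal in the Sobolev inequality, and $W^2$ is optimal in the Hardy--Littlewood--Sobolev inequality \cite{LL}. Hence
\begin{equation}\label{sharp}
P(f)\le\|f\|^4/\|W\|^2,\qquad P(W)=\|W\|^2=4E(W).
\end{equation}
The dynamics below the ground state were studied in \cite{MXZ2,LMZ} by the method of Kenig and Merle \cite{KM}. We shall use the following result, which needs no symmetry.

\begin{theorem}[\cite{LMZ}]\label{thm:LMZ}
If $\sup_{t\in I(u)}\|u(t)\|<\|W\|$, then $u$ scatters in both time directions.
\end{theorem}

At the energy $E(W)$ there are two special solutions, analogous to those found by Duyckaerts and Merle \cite{DM1} for the nonlinear Schr\"odinger equation (NLS).

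\begin{theorem}[\cite{MWX,LLTX2}]\label{thm:Wpm}
There are radial solutions $W^\pm$ with $E(W^\pm)=E(W)$, $T_+(W^\pm)=\infty$ and $\|W^-(0)\|<\|W\|<\|W^+(0)\|$, such that $W^\pm(t)\to W$ in $\dot H^1$ as $t\to\infty$. The solution $W^-$ scatters backward.
\end{theorem}

For slightly larger energy, put
\begin{gather*}
\cW:=\{\sT_pW\}_p,\qquad \dW(\varphi):=\inf_p\|\varphi-\sT_pW\|,\qquad B_\delta(\cW):=\{\dW<\delta\},\\
\cH^\epsilon:=\{\varphi\in\dot H^1: E(\varphi)<E(W)+\epsilon^2\},\qquad\Theta(\varphi):=\sign\big(\|W\|-\|\varphi\|\big).
\end{gather*}
Following Nakanishi--Schlag \cite{NS1,NS2} and Nakanishi--Roy \cite{NR}, Li, Liu and Xu \cite{LLX} proved that a \emph{radial} solution in $\cH^\epsilon$ visits a certain $O(\epsilon)$ neighborhood of $\cW$ during at most one interval of time. Outside this interval a sign decides its fate. One sign gives scattering, and the other gives finite time blow-up \emph{provided that $u_0\in L^2$}. Our aim is to remove the second hypothesis, and to remove or weaken the first.

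We begin with solutions that have no symmetry. Let $\Omega=(x_i\partial_j-x_j\partial_i)_{i<j}$ and
\[
\dot H^1_\Omega:=\{f\in\dot H^1:\Omega f\in\dot H^1\},\qquad\|f\|_{\dot H^1_\Omega}:=\|f\|+\|\Omega f\|.
\]
This space is scale invariant and dense in $\dot H^1$, and it contains every radial function of $\dot H^1$.

\begin{theorem}\label{thm:A}
Let $d\ge5$. There are $\epsilon_\star,C>0$ such that for each $\epsilon\in(0,\epsilon_\star]$ there is a relatively closed set $\cX_\epsilon\subset\cH^\epsilon$ with the following properties.
\begin{enumerate}
\item $\cW\subset\cX_\epsilon\subset B_{C\epsilon}(\cW)$, and $\Theta:\cH^\epsilon\setminus\cX_\epsilon\to\{\pm1\}$ is continuous.
\item For any $u_0\in\cH^\epsilon$, split $I(u)$ into
\[
I_0(u):=\{t:u(t)\in\cX_\epsilon\},\qquad I_\pm(u):=\{t\in I(u)\setminus I_0(u):\Theta(u(t))=\pm1\}.
\]
Then $I(u)\setminus I_+(u)$ is empty or an interval. The solution scatters forward if and only if $t\in I_+(u)$ for all $t$ near $T_+(u)$.
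\item If $t\in I_-(u)$ for all $t$ near $T_+(u)$, and $u_0\in\dot H^1_\Omega$, then $T_+(u)<\infty$.
\end{enumerate}
The same holds backward in time.
\end{theorem}

For a closed subgroup $G\subset O(d)$, let $\dot H^1_G$ be the space of $G$-invariant functions in $\dot H^1$, and let $k(G):=\min_{|x|=1}\dim(Gx)$. We call $G$ \emph{admissible} if
\[
k(G)\ge1\quad\text{when }d\ge6,\qquad\qquad k(G)\ge2\quad\text{when }d=5.
\]
For $d\ge6$ this only says that the origin is the sole finite orbit. Besides $O(d)$, examples are:
\begin{itemize}
\item $O(j)\times O(d-j)$, for $d\ge6$ and $2\le j\le d-2$;
\item the circle $z\mapsto e^{i\alpha}z$ acting on $\mathbb C^{d/2}$, for even $d$;
\item $SO(3)$ acting irreducibly on $\R^d$, for odd $d$.
\end{itemize}
Define three disjoint subsets of $\cH^\epsilon$ by
\begin{align*}
\mathcal S_+&:=\{u_0: u\text{ scatters forward}\},\\
\mathcal B_+&:=\{u_0: T_+(u)<\infty\text{ and }t\in I_-(u)\text{ for all $t$ near }T_+(u)\},\\
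\mathcal T_+&:=\{u_0: t\in I_0(u)\text{ for all $t$ near }T_+(u)\},
\end{align*}
and define $\mathcal S_-,\mathcal B_-,\mathcal T_-$ by time reversal.

\begin{theorem}\label{thm:B}
Let $G$ be admissible. There is $\epsilon_G\in(0,\epsilon_\star]$ such that for all $\epsilon\in(0,\epsilon_G]$ and all $u_0\in\cH^\epsilon\cap\dot H^1_G$, the set $I_0(u)$ is empty or an interval. If $t\in I_-(u)$ for all $t$ near $T_+(u)$, then $T_+(u)<\infty$. Consequently $u_0$ lies in exactly one of $\mathcal S_+$, $\mathcal B_+$, $\mathcal T_+$. The same holds backward in time.
\end{theorem}

With $G=O(d)$ this is the main theorem of \cite{LLX} without the hypothesis $u_0\in L^2$. Next we describe the trapped solutions. By a Lipschitz hypersurface we mean the image, under a $C^1$ diffeomorphism, of a Lipschitz graph over an open subset of a closed real hyperplane.

\begin{theorem}\label{thm:C}
Let $\epsilon\le\epsilon_\star$ and $u_0\in\mathcal T_+$. Then $u_0$ has a neighborhood in $\dot H^1$ which is split by a Lipschitz hypersurface $\mathcal M\ni u_0$ into two open sides $\mathcal O_\pm$, with $\mathcal M\subset\mathcal T_+$ and $\mathcal O_+\subset\mathcal S_+$.

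Let moreover $G$ be admissible and $\epsilon\le\epsilon_G$. If $u_0\in\dot H^1_G$, then $\mathcal M\cap\dot H^1_G$ is a Lipschitz hypersurface of $\dot H^1_G$ with sides $\mathcal O_\pm\cap\dot H^1_G$, and $\mathcal O_-\cap\dot H^1_G\subset\mathcal B_+$. Each of the nine intersections of $\mathcal S_-,\mathcal B_-,\mathcal T_-$ with $\mathcal S_+,\mathcal B_+,\mathcal T_+$ meets $\dot H^1_G$.
\end{theorem}

The results of \cite{MXZ2,MWX,LLTX2} at and below the ground state energy are improved as well.

\begin{corollary}\label{cor}
Let $G$ be admissible.
\begin{enumerate}
\item If $u_0\in\dot H^1$, $E(u_0)=E(W)$ and $\|u_0\|<\|W\|$, then $u$ scatters in both directions or equals $W^-$ up to the symmetries.
\item If $u_0\in\dot H^1_G$, $E(u_0)=E(W)$ and $\|u_0\|>\|W\|$, then $I(u)$ is bounded or $u$ equals $W^+$ up to the symmetries.
\item If $u_0\in\dot H^1_G\cup\dot H^1_\Omega$, $E(u_0)<E(W)$ and $\|u_0\|>\|W\|$, then $I(u)$ is bounded.
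\end{enumerate}
\end{corollary}

\begin{remark}
We compare these statements with earlier work, and say what is left open.
\begin{enumerate}
\item The classical blow-up arguments need finite variance \cite{Gla}, or radial symmetry and finite mass \cite{OT}. For the energy-critical NLS, Ma, Miao, Yang, Zhang and Zheng \cite{MMYZZ} recently removed the mass condition for radial data with $E\le E(W)$, using a localized virial identity and a flux estimate. This is the closest precedent for our blow-up results. For nonradial data of infinite variance they bound $\limsup\|u(t)\|$ from below. Yang \cite{Yang} and Liu--Yang \cite{LY} proved blow-up for NLS in $H^1$ with no symmetry when the critical index $s_c$ lies in $(0,\frac12]$. Equation \eqref{eq} has $s_c=1$.
\item Corollary \ref{cor}(1) is the Hartree analogue of a theorem of Su and Zhao \cite{SZ}. For the critical wave equation, a center-stable manifold in the energy space was constructed by Krieger, Nakanishi and Schlag \cite{KNS}.
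\item We expect Theorem \ref{thm:B} to hold for the trivial group, but we do not prove this. Two points are missing, both in the region $\Theta=-1$. We do not exclude a return to $\cX_\epsilon$ without symmetry, and we do not prove blow-up for every datum in $\dot H^1$. As in \cite{LLX,NR}, we also do not decide whether trapped solutions are global.
\end{enumerate}
\end{remark}

Let us explain the method. A truncated virial identity produces an error as large as the potential energy outside a ball. Without symmetry, or if $G$ has one-dimensional orbits, a small exterior mass does not make this error small. We therefore keep the exact weight $|x|^2$ and change the solution. After rescaling so that the relevant time interval is $[0,1]$, we split the data in phase space. The part where $|x|\lesssim|\xi|$ has finite variance, because $\nabla u_0\in L^2$. The remaining part generates a free wave $v$ which stays smooth at the scale $\jx^{-1}$, and we apply the virial identity to $w=u-v$. A bound on the variance of $w$ forces $w$ to have little mass far from the origin. Hence $w$ interacts weakly with $v$ however much it concentrates, as long as $v$ is spread out in angle. For data in $\dot H^1_\Omega$, the estimates use angular regularity only for $v$, where it is conserved.

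In the scattering region we use no virial identity. An ejected solution shadows the time reversal of $W^-$, and so it scatters. The idea of comparing near-threshold solutions with $W^-$ goes back to \cite{DM2}. We implement it with invariant cones, as in \cite{BJ}, and the same cones give Theorem \ref{thm:C}.

Section \ref{s:not} fixes the notation and recalls the linear theory. Section \ref{s:main} treats the dynamics near $\cW$ and states three propositions: the virial estimate, the one-pass lemma, and the asymptotic behavior away from $\cW$. They are proved in Sections \ref{s:vir}, \ref{s:one} and \ref{s:asy}. The theorems follow in Sections \ref{s:AB} and \ref{s:C}.

\section{Notation}\label{s:not}

We write $\|\cdot\|_q$ for the $L^q$ norm, $\langle f,h\rangle:=\Re\int f\bar h$, $(f,h):=\langle\nabla f,\nabla h\rangle$ and $\jx:=1+|x|$. Implicit constants depend only on $d$, and on $G$ when a group is present. Fix a radial $\phi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Put
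\begin{gather*}
\Phi[f]:=|x|^{-4}*|f|^2,\qquad F(f):=\Phi[f]f,\qquad f^{[R]}(x):=R^{\frac{d-2}2}f(Rx),\\
K(f):=\|f\|^2-P(f)=4E(f)-\|f\|^2,\qquad\Sigma:=\{f\in\dot H^1:|x|f\in L^2\}\subset L^2.
\end{gather*}

The H\"older, Sobolev and Hardy--Littlewood--Sobolev inequalities give
\[
\big\|\big(|x|^{-4}*(f_1\bar f_2)\big)f_3\big\|\lesssim\prod_{j=1}^3\|\nabla f_j\|_{\frac{6d}{3d-4}},
\]
and $(3,\frac{6d}{3d-4})$ is a Strichartz pair. Thus Duhamel's formula is a polynomial equation in a Strichartz space, and the usual contraction argument gives the following facts (see \cite{Caz,MXZ1,MXZ2}). We denote the flow by $S(t)$.

\begin{proposition}\label{p:cauchy}
Let $u$ be a solution of \eqref{eq}.
\begin{enumerate}
\item $F(u)\in L^1_{loc}(I(u);\dot H^1)$.
\item For every compact interval $J\subset I(u)$, the map $\varphi\mapsto S(\cdot)\varphi\in C(J;\dot H^1)$ is defined and $C^1$ near $u_0$.
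\item If $u$ scatters forward, then $P(u(t))\to0$ as $t\to\infty$. All data $\varphi$ near $u_0$ then scatter forward, and $\sup_{t\ge0}\|S(t)\varphi-u(t)\|\to0$ as $\varphi\to u_0$.
\end{enumerate}
\end{proposition}

The flow commutes with $O(d)$, so it preserves $\dot H^1_G$. Differentiating along rotations and using (2), we also see that $u\in C(I(u);\dot H^1_\Omega)$ when $u_0\in\dot H^1_\Omega$.

The linearization of \eqref{eq} at $W$ is $\partial_th=-i\cL h$, where $\cL h:=L_+\Re h+iL_-\Im h$ and
\[
L_-f:=-\Delta f-\Phi[W]f,\qquad L_+f:=L_-f-2\big(|x|^{-4}*(Wf)\big)W.
\]
The operator $\cL+\Delta:\dot H^1\to\dot H^{-1}$ is compact. With $B(f,h):=\langle\cL f,h\rangle$ we have
\begin{equation}\label{Eexp}
E(W+h)=E(W)+\tfrac12B(h,h)+O(\|h\|^3)\qquad(\|h\|\le1).
\end{equation}
Let $\Gamma_0:=i$, $\Gamma_j:=\partial_j$ for $1\le j\le d$, $\Gamma_{d+1}:=\frac{d-2}2+x\cdot\nabla$, and $Z_a:=\Gamma_aW$.

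\begin{proposition}[\cite{LLTX1,LLTX2,MWX}]\label{p:spec}
We have $L_-\ge0$, and the kernel of $\cL$ in $\dot H^1$ is the real span of $Z_0,\dots,Z_{d+1}$. There are $\mu>0$ and nonzero radial functions $g_\pm=g_1\pm ig_2\in H^2\cap\Sigma$, with $g_1,g_2$ real, such that $-i\cL g_\pm=\pm\mu g_\pm$.
\end{proposition}

Thus $L_+g_1=-\mu g_2$ and $L_-g_2=\mu g_1$. It follows that $B(g_\pm,g_\pm)=0$ and
\[
B(g_+,g_-)=2B(g_1,g_1)=-2\langle L_-g_2,g_2\rangle<0.
\]
We normalize $B(g_+,g_-)=-1$ and put
\[
\ell_\pm(h):=-B(g_\mp,h)=\pm\mu\langle ig_\mp,h\rangle.
\]
Then $\ell_\pm(g_\pm)=1$, $\ell_\pm(g_\mp)=\ell_\pm(Z_a)=0$ and $\ell_\pm(-i\cL h)=\pm\mu\ell_\pm(h)$. By Hardy's inequality, $g_\pm$, $\nabla g_\pm$ and $x\cdot\nabla g_\pm$ belong to $\dot H^{-1}$. Hence
\begin{equation}\label{ellT}
|\ell_\pm(\Gamma_ah)|\lesssim\|h\|,\qquad|\ell_\pm(\sT_ph)-\ell_\pm(h)|\lesssim|p|\,\|h\|\quad(|p|\le1).
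\end{equation}
Choose $\chi_a\in C_c^\infty$, purely imaginary for $a=0$ and real otherwise, with $\langle Z_a,\chi_b\rangle=\delta_{ab}$ and $\langle g_\pm,\chi_b\rangle=0$. Let $H_\perp:=\{h\in\dot H^1:\langle h,\chi_a\rangle=0\text{ for all }a\}$.

\begin{lemma}\label{l:coer}
We have $(g_1,W)\ne0$. There are $c,C>0$ such that for $h\in H_\perp$,
\begin{align}
c\|h\|^2&\le B(h,h)+C(h,W)^2,\label{coer1}\\
c\|h\|^2&\le B(h,h)\qquad\text{if }\ell_+(h)=\ell_-(h)=0.\label{coer2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{sharp}, $E(f)\ge E(W)-(\|f\|^2-\|W\|^2)^2/(4\|W\|^2)$. Taking $f=W+sh$ and $s\to0$ shows that $B\ge0$ on the hyperplane $(h,W)=0$. In particular $(g_1,W)\neq0$. If $h$ lies in this hyperplane and $B(h,h)=0$, then $\cL h=\alpha\Delta W$ for some $\alpha\in\R$. Pairing with $W$ and using $\cL W=2\Delta W$ gives $\alpha=0$.

The form $B$ is not negative definite on any plane, and $g_1$ is $B$-orthogonal to the subspace $\ell_+=\ell_-=0$. So $B\ge0$ on this subspace too, and there $B(h,h)=0$ again implies $\cL h=0$.

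Since $H_\perp\cap\ker\cL=\{0\}$ and $\cL+\Delta$ is compact, $B$ is coercive on the intersection of $H_\perp$ with either subspace. This gives \eqref{coer1} and \eqref{coer2}.
\end{proof}

Changing the sign of $g_\pm$ if necessary, we assume $(g_1,W)>0$.

\section{The main propositions}\label{s:main}

The first four subsections are a nonradial version of the local analysis in \cite{LLX,NR,NS2}.

\subsection{Orthogonal decomposition}

\begin{proposition}\label{p:mod}
There is $\delta_E\in(0,1)$ such that every $\varphi\in B_{\delta_E}(\cW)$ can be written uniquely as
\[
\varphi=\sT_p(W+\xi),\qquad\xi\in H_\perp,\qquad\|\xi\|\sim\dW(\varphi).
\]
The functions $\lambda_\pm(\varphi):=\ell_\pm(\xi)$ are continuous and invariant under every $\sT_q$, and $\lambda_\pm(\bar\varphi)=\lambda_\mp(\varphi)$. If $\varphi=W+h$ with $h$ small, then
\begin{equation}\label{lamell}
|p|\lesssim\|h\|,\qquad\lambda_\pm(\varphi)=\ell_\pm(h)+O(\|h\|^2).
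\end{equation}
If $\varphi\in\dot H^1_G$ and $k(G)\ge1$, then $p=(\theta,y,\sigma)$ satisfies $e^\sigma|y|\lesssim\dW(\varphi)$.
\end{proposition}

\begin{proof}
The map $(p,\varphi)\mapsto(\langle\sT_p^{-1}\varphi-W,\chi_a\rangle)_a$ is $C^1$, and its derivative in $p$ is invertible at $(0,W)$. The implicit function theorem gives the decomposition near $W$, with $|p|\lesssim\|h\|$. Since $\|\sT_pW-W\|\sim\min(|p|,1)$, it extends uniquely by symmetry. The formula for $\lambda_\pm$ follows from $h=(\sT_pW-W)+\sT_p\xi$, $\ell_\pm(Z_a)=0$ and \eqref{ellT}.

If $\varphi$ is $G$-invariant, then the ground states with parameters $(\theta,y,\sigma)$ and $(\theta,gy,\sigma)$ are within $2\|\xi\|$ of each other. Thus $e^\sigma|y-gy|\lesssim\|\xi\|$ for all $g\in G$. The average of $gy$ over $G$ is a fixed vector, hence zero.
\end{proof}

\subsection{Evolution near the ground states}

\begin{proposition}\label{p:ode}
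While a solution stays in $B_{\delta_E}(\cW)$, its coordinates $p$ and $\lambda_\pm$ are $C^1$ in time. In the variable $\tau$ given by $d\tau/dt=e^{2\sigma}$,
\begin{equation}\label{ode}
|\theta_\tau|+e^\sigma|y_\tau|+|\sigma_\tau|\lesssim\|\xi\|,\qquad\partial_\tau\lambda_\pm=\pm\mu\lambda_\pm+O(\|\xi\|^2).
\end{equation}
\end{proposition}

\begin{proof}
Since $\partial_tu\in C(I(u);\dot H^{-1})$, the pairings of $\sT_p^{-1}u(t)$ with $\chi_a$ and with $ig_\pm$ are $C^1$ in $(t,p)$. This gives the regularity. With $q:=(\theta_\tau,-e^\sigma y_\tau,\sigma_\tau)$, the equation reads
\[
\partial_\tau\xi=-i\cL\xi+N(\xi)-\sum_aq_a(Z_a+\Gamma_a\xi),\qquad\|N(\xi)\|_{\dot H^{-1}}\lesssim\|\xi\|^2.
\]
Pairing with the $\chi_a$ gives $|q|\lesssim\|\xi\|$. Applying $\ell_\pm$ and using \eqref{ellT} gives the second estimate.
\end{proof}

\subsection{Distance function and sign}

Write $\xi=\lambda_+g_++\lambda_-g_-+\gamma$, so that $B(\xi,\xi)=-2\lambda_+\lambda_-+B(\gamma,\gamma)$. After decreasing $\delta_E$, \eqref{Eexp} and \eqref{coer2} give
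\begin{equation}\label{size}
\max_\pm|\lambda_\pm|\lesssim\dW\lesssim\max_\pm|\lambda_\pm|+\epsilon\qquad\text{on }\cH^\epsilon\cap B_{\delta_E}(\cW).
\end{equation}
Let $0<\delta_X\ll\delta_E$ and $A\gg1$ be constants, which will be fixed by the next two propositions. Put
\[
m:=\min\big(\max(|\lambda_+|,|\lambda_-|),\,2\delta_X\big)\ \text{ on }B_{\delta_E}(\cW),\qquad m:=2\delta_X\ \text{ elsewhere}.
\]
By \eqref{size}, $m$ is continuous on $\cH^{\delta_X}$. For $0<\epsilon\le\delta_X/A$ we define
\[
\cX_\epsilon:=\{\varphi\in\cH^\epsilon:m(\varphi)\le A\epsilon\}.
\]
We call $\varphi$ \emph{outgoing} if
\[
0<m(\varphi)=|\lambda_+(\varphi)|\le\delta_X\qquad\text{and}\qquad E(\varphi)<E(W)+\big(m(\varphi)/A\big)^2.
\]

\begin{proposition}[Variational estimates]\label{p:var}
If $\varphi\in\cH^\epsilon$ and $m(\varphi)\ge A\epsilon$, then
\begin{equation}\label{gap}
\big|\|\varphi\|^2-\|W\|^2\big|\gtrsim m(\varphi),\qquad\text{and}\qquad-K(\varphi)\gtrsim m(\varphi)\ \text{ if }\Theta(\varphi)=-1.
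\end{equation}
If $\varphi$ is outgoing, then $\Theta(\varphi)=-\sign\lambda_+(\varphi)$.
\end{proposition}

\begin{proof}
We first show that
\[
\min(\dW(\varphi),1)\lesssim\epsilon+\big|\|\varphi\|^2-\|W\|^2\big|\qquad\text{on }\cH^\epsilon.
\]
If the right side tends to zero along a sequence $(\epsilon_n,\varphi_n)$, then $\liminf P(\varphi_n)\ge P(W)$. By the sharp Hardy--Littlewood--Sobolev inequality, $\varphi_n$ is an optimizing sequence for the Sobolev inequality, so $\dW(\varphi_n)\to0$ by \cite{Lions}. We may therefore assume that $\dW(\varphi)$ is small. Then \eqref{Eexp} and \eqref{coer1} give $\|\xi\|\lesssim\epsilon+|(\xi,W)|$, and the claim follows from
\begin{equation}\label{kin}
\|\varphi\|^2-\|W\|^2=2(\xi,W)+\|\xi\|^2.
\end{equation}
Since $m\lesssim\min(\dW,1)$, the first part of \eqref{gap} holds for large $A$. The second part follows from $-K(\varphi)\ge\|\varphi\|^2-\|W\|^2-4\epsilon^2$.

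Let $\varphi$ be outgoing, and put $\xi_s:=(\sign\lambda_+)\xi+sm(g_++g_-)\in H_\perp$ for $s\ge0$. Then $\ell_+(\xi_s)\ge m$, so $\|\xi_s\|\gtrsim m$. Since $|\lambda_-|\le|\lambda_+|$,
\[
B(\xi_s,\xi_s)\le B(\xi,\xi)\le(2A^{-2}+C\delta_X)m^2.
\]
For large $A$ and small $\delta_X$, \eqref{coer1} gives $|(\xi_s,W)|\gtrsim m$ for all $s\ge0$. As $(\xi_s,W)>0$ for large $s$, we get $(\sign\lambda_+)(\xi,W)\gtrsim m$. Now use \eqref{kin} and $\|\xi\|\lesssim m$.
\end{proof}

\subsection{Dynamics in the ejection mode}

We abbreviate $m(t):=m(u(t))$, and similarly for the other coordinates.

\begin{proposition}[Ejection]\label{p:eject}
Let $u$ be a solution of \eqref{eq}.
\begin{enumerate}
\item If $u(t_0)$ is outgoing, then $u(t)$ stays outgoing, and $m(t)$ increases strictly, until $m=\delta_X$ at some time $t_X<T_+(u)$. If also $p(t_0)=0$, then for $t,t'\in[t_0,t_X]$,
\begin{equation}\label{eject}
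\begin{gathered}
m(t)\sim e^{\mu(t-t')}m(t'),\qquad\|u(t)-W\|\lesssim m(t),\\
\tfrac23m(t)\le-\Theta(u(t))\,\ell_+(u(t)-W)\le\tfrac32m(t).
\end{gathered}
\end{equation}
\item Suppose that $E(u)=E(W)$, $u_0\notin\cW$, and $\dW(u(t))\to0$ as $t\searrow-T_-(u)$. Then $T_-(u)=\infty$, $p(t)$ has a limit $p(-\infty)$, and the conclusions of {\rm(1)} hold with $t_0=-\infty$.
\item If $u_0\in\cH^\epsilon$ and $m(t_0)=A\epsilon$, then either $u(t_0)$ is outgoing or $m$ is strictly decreasing near $t_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a solution in $\cH^\epsilon$ with $\epsilon\le m<2\delta_X$, \eqref{size} and \eqref{ode} give $\|\xi\|\lesssim m$ and
\[
|\partial_\tau\lambda_\pm\mp\mu\lambda_\pm|\le Cm^2\le\mu m/2.
\]
So $|\lambda_+|$ has positive derivative when it equals $m$, and $|\lambda_-|$ has negative derivative when it equals $m$. This proves (3).

For (1), take $\epsilon=m(t_0)/A$, and assume by symmetry that $p(t_0)=0$. The inequality $|\lambda_+|\ge|\lambda_-|$ persists, and $\partial_\tau\log m=\mu+O(m)\ge\mu/2$. Hence $\int_{t_0}^tm\,d\tau\lesssim m(t)$, and \eqref{ode} gives $|p(t)|\lesssim m(t)$. Thus $\|u(t)-W\|\lesssim m(t)$. Near $W$ the time of existence is bounded below, so $u$ continues until $m=\delta_X$. Since $d\tau/dt=1+O(m)$, we have $\partial_t\log m=\mu+O(m)$, and the error has bounded integral. The last estimate in \eqref{eject} follows from \eqref{lamell} and Proposition \ref{p:var}.

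In (2), \eqref{size} holds for every $\epsilon>0$, so $0<m(t)<\delta_X/2$ for $t$ near $-T_-$. At such times $\overline{u(t)}$ is not outgoing, by (1) applied backward. Hence $u(t)$ is outgoing. As before $\int_{-T_-}^tm\,d\tau\lesssim m(t)$, so $p(t)$ and $u(t)$ converge as $t\searrow-T_-$. This forces $T_-=\infty$, and the estimates follow in the same way.
\end{proof}

From now on $A$ and $\delta_X$ are fixed, and $\epsilon$ is small in terms of them.

\subsection{Virial estimate}

In the rest of the paper, $X$ denotes either $\dot H^1_\Omega$, or $\dot H^1_G$ with $G$ admissible and $\|\cdot\|_X=\|\cdot\|$. The next proposition is the main new step. It assumes no upper bound on $\|u(t)\|$ for $t>0$.

\begin{proposition}[Virial estimate]\label{p:vir}
There is $\eta_0=\eta_0(X)>0$ with the following property. Let $0<t_1\le1$, and let $u$ be a solution on $[0,t_1]$ with $E(u)\le E(W)+1$ and $K(u(t))\le0$ for all $t\in[0,t_1]$. Suppose that $u(0)=f+h$ with $f,h\in X$ and
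\[
\||x|f\|_2+\|h\|_X\le\eta,\qquad\eta\,(1+\|u(0)\|)\le\eta_0.
\]
Put
\[
Q(t):=\int_0^t|K(u(s))|\,ds,\qquad e(t):=\eta+\dW(u(t)),\qquad b:=\eta^2+\eta\,e(0)\,t_1+\eta\,t_1^2.
\]
Then
\begin{equation}\label{vir}
\int_0^{t_1}Q(t)\,dt\lesssim b,\qquad Q(t_1)\lesssim b^{1/2}\big(e(0)+e(t_1)\big)+\eta\,t_1.
\end{equation}
\end{proposition}

\subsection{One-pass lemma}

\begin{proposition}[One-pass]\label{p:one}
Let $u_0\in\cH^\epsilon$, and let $(t_a,t_b)$ be a component of $I(u)\setminus I_0(u)$ with $t_a\in I_0(u)$.
\begin{enumerate}
\item If $\Theta(u)=+1$ on $(t_a,t_b)$ and $\epsilon$ is small, then $t_b=T_+(u)$ and $u$ scatters forward.
\item If $\Theta(u)=-1$ on $(t_a,t_b)$, $u_0\in\dot H^1_G$ with $G$ admissible, and $\epsilon$ is small depending on $G$, then $t_b=T_+(u)$.
\end{enumerate}
\end{proposition}

\subsection{Behavior away from the ground states}

\begin{proposition}[Asymptotic behavior]\label{p:asy}
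Let $u$ be a solution of \eqref{eq} and $t_0\in I(u)$.
\begin{enumerate}
\item If $u_0\in X$, $E(u)\le E(W)+1$ and $\sup_{t_0\le t<T_+(u)}K(u(t))<0$, then $T_+(u)<\infty$.
\item If $\epsilon$ is small, $u_0\in\cH^\epsilon$ and $[t_0,T_+(u))\subset I_+(u)$, then $u$ scatters forward.
\end{enumerate}
\end{proposition}

\section{Proof of Proposition \ref{p:vir}}\label{s:vir}

Put $k:=\min(k(G),2)$ if $X=\dot H^1_G$, and $k:=2$ if $X=\dot H^1_\Omega$. Thus $k=1$ occurs only when $X=\dot H^1_G$ and $d\ge6$.

\subsection{Angular spreading}

For $j=1,2$ define
\[
[h]_j^2:=\sup_{x\in\R^d,\ r>0}\Big(1+\frac{|x|}r\Big)^j\int_{B(x,r)}|h|^2.
\]
Clearly $\|h\|_2\le[h]_1\le[h]_2$. It is well known that large orbits \cite{HV} and angular regularity \cite{Ste} can replace radial symmetry in linear estimates. We need the following form of this fact.

\begin{lemma}\label{l:spread}
If $|h|$ is $G$-invariant, then $[h]_k\lesssim\|h\|_2$. For any $h$, $[h]_2\lesssim\|h\|_2+\|\Omega h\|_2$. In particular, $[\nabla f]_k\lesssim\|f\|_X$.
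\end{lemma}

\begin{proof}
We may assume $r<|x|/2$. Let $\nu$ be the Haar probability measure on $G$. For $|x|=1$ the map $g\mapsto gx$ has rank at least $k$ everywhere. So near any $(g_0,x_0)$, some $k$ components of $gx$ can be completed to a chart of $G$, uniformly in $x$. By compactness of $G\times S^{d-1}$ and by homogeneity,
\[
\nu\{g:|gx-z|<r\}\lesssim(r/|x|)^k\qquad\text{for all }z\in\R^d.
\]
If $|h|$ is invariant, then $\int_{B(x,r)}|h|^2=\int|h(z)|^2\,\nu\{g:|gx-z|<r\}\,dz$. This proves the first claim.

Next, $B(x,r)$ lies in the cone over a cap of $S^{d-1}$ with radius $O(r/|x|)$. By H\"older's inequality and $H^1(S^{d-1})\subset L^{\frac{2(d-1)}{d-3}}$, the integral of $|\psi|^2$ over this cap is at most $C(r/|x|)^2\|\psi\|^2_{H^1(S^{d-1})}$. Integrating in the radius gives the second claim. For the last claim, note that the commutators $[\Omega,\partial_j]$ are linear combinations of the $\partial_i$.
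\end{proof}

\begin{lemma}\label{l:morrey}
For $f\in\dot H^1$ and $j=1,2$,
\begin{gather}
\int_{B(x,r)}|f|^2\lesssim r^2\Big(1+\frac{|x|}r\Big)^{-j}[\nabla f]_j^2,\label{morrey}\\
\||x|F(f)\|_2\lesssim[\nabla f]_1^3.\label{xF}
\end{gather}
\end{lemma}

\begin{proof}
Fix $x$, let $\operatorname{av}_r$ be the average over $B(x,r)$, and put $q=\frac{2d}{d+2}$. We have $\operatorname{av}_\rho f\to0$ as $\rho\to\infty$. So the Sobolev--Poincar\'e inequality and telescoping give
\begin{equation}\label{tele}
(\operatorname{av}_r|f|^2)^{1/2}\lesssim\sum_{\rho=r,2r,4r,\dots}\rho\,(\operatorname{av}_\rho|\nabla f|^q)^{1/q}.
\end{equation}
Each term is at most $C\rho^{1-d/2}(1+|x|/\rho)^{-j/2}[\nabla f]_j$. These bounds decay geometrically because $j<d-2$, and \eqref{morrey} follows.

For \eqref{xF} we use Hedberg's argument \cite{Hed}. Let $H(x):=\sup_\rho(\operatorname{av}_\rho|\nabla f|^q)^{1/q}$. Since $q<2$, the maximal theorem gives $\|H\|_2\lesssim\|f\|$. Put $a:=|x|^{-1/2}[\nabla f]_1$, and define $r_0$ by $r_0H(x)=ar_0^{(3-d)/2}$. The terms in \eqref{tele} are at most $C\min(\rho H(x),a\rho^{(3-d)/2})$. Hence $\operatorname{av}_r|f|^2\lesssim a^2\max(r,r_0)^{3-d}$. For almost every $x$ this gives
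\[
|f(x)|\lesssim r_0H(x),\qquad\Phi[f](x)\lesssim\sum_{r\in2^{\mathbb Z}}r^{d-4}\operatorname{av}_r|f|^2\lesssim a^2/r_0.
\]
Therefore $|x||F(f)|\lesssim[\nabla f]_1^2H$.
\end{proof}

\subsection{Decomposition in phase space}

\begin{lemma}\label{l:dec}
For every $h\in X$ there is $v_0\in X$ such that $\||x|(h-v_0)\|_2\lesssim\|h\|_X$ and
\[
\big[\jx^{-j}\nabla^{j+1}e^{it\Delta}v_0\big]_k\lesssim\|h\|_X\qquad(0\le t\le1,\ 0\le j\le d).
\]
\end{lemma}

\begin{proof}
Let $h_1:=\phi h$, and $h_R:=(\phi(x/R)-\phi(2x/R))h$ for $R=2,4,8,\dots$. By Hardy's inequality,
\[
\sum_R\|h_R\|^2\lesssim\|h\|^2,\qquad\|h_R\|_2\lesssim R\|h_R\|.
\]
Let $\Pi_R$ be the Fourier multiplier with symbol $\phi(100\,\cdot/R)$, and put $v_0:=\sum_R\Pi_Rh_R$.

Fix $t$ and $j$, and let $\kappa_R$ be the kernel of $\nabla^je^{it\Delta}\Pi_R$. Its frequencies are at most $R/50$, so its group velocities are at most $R/25$. Non-stationary phase gives
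\[
|\kappa_R(z)|\lesssim_NR^{d+j}(R|z|)^{-N}\qquad\text{for }|z|\ge R/4\text{ and every }N.
\]
Write $\kappa_R=\kappa_R'+\kappa_R''$, where $\kappa_R''$ is the restriction to $|z|\ge R/4$. Then $\|\langle z\rangle\kappa_R''\|_1\lesssim R^{-3}$. Convolution with $\kappa_R'$ has norm $O(R^j)$ on $L^2$, and $\kappa_R'*\nabla h_R$ is supported where $\jx\sim R$. These supports have bounded overlap, so
\begin{equation}\label{vL2}
\big\|\jx^{-j}\nabla^{j+1}e^{it\Delta}v_0\big\|_2\lesssim\Big(\sum_R\|h_R\|^2\Big)^{1/2}+\sum_RR^{-3}\|h_R\|\lesssim\|h\|.
\end{equation}

Now take $t=j=0$ and write
\[
h-v_0=\sum_R(h_R-\kappa_R'*h_R)-\sum_R\kappa_R''*h_R.
\]
We have $\|\jx(\kappa_R''*h_R)\|_2\lesssim R^{-1}\|h_R\|$ and $\|(1-\Pi_R)h_R\|_2\lesssim R^{-1}\|h_R\|$. So the terms of the first sum have $L^2$ norm $O(R^{-1}\|h_R\|)$, and they are supported where $\jx\sim R$. Hence $\||x|(h-v_0)\|_2\lesssim\|h\|$.

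The linear map $h\mapsto v_0$ commutes with $O(d)$, and therefore with $\Omega$. We conclude by Lemma \ref{l:spread} and \eqref{vL2}, the latter applied also to $\Omega h$ when $X=\dot H^1_\Omega$.
\end{proof}

\subsection{The interaction estimate}

\begin{lemma}\label{l:key}
Let $\eta\le1$, and let $v\in\dot H^1$ satisfy $[\jx^{-j}\nabla^{j+1}v]_k\le\eta$ for $0\le j\le d$. Let $w\in\Sigma$ satisfy $\||x|w\|_2\le1$. If $k=1$, assume also that $w$ is $G$-invariant. Put $u:=v+w$ and $\Lambda:=1+\|u\|^2+P(u)$. Then
\[
\||x|\Phi[u]v\|_2\lesssim\eta\Lambda^{7/16},\qquad\|\Phi[u]\nabla v\|_2\lesssim\eta\Lambda.
\]
\end{lemma}

What matters below is that $7/16<1/2$.

\begin{proof}
We use $\Phi[u]\le2\Phi[v]+2\Phi[w]$.

\smallskip\noindent\textbf{Step 1: Bounds on $v$.} Let $\zeta:=|v|+\jx^{-1}|\nabla v|$. The hypothesis and \eqref{morrey} give
\[
\int_{B(x,1/\jx)}|\nabla^jv|^2\lesssim\eta^2\jx^{2j-2-2k}\qquad(0\le j\le d+1).
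\]
By the rescaled Sobolev embedding on this ball,
\begin{equation}\label{zinf}
\zeta(x)^2\lesssim\eta^2\jx^{d-2-2k}.
\end{equation}
We claim that for all $x$ and $r$,
\begin{equation}\label{Z}
\int_{B(x,r)}\zeta^2\lesssim\eta^2r^2\Big(\frac r{\jx}\Big)^k\min(1,r\jx)^{d-2-k}.
\end{equation}
For $r\le1/\jx$ this follows from \eqref{zinf}. For $1/\jx\le r\le\jx/2$ it follows from \eqref{morrey} and $[\nabla v]_k\le\eta$, since $1+|x|/r\gtrsim\jx/r$. For $r\ge\jx/2$ the left side is $O(\eta^2r^2)$, which suffices.

Since $[\,\cdot\,]_1\le[\,\cdot\,]_2$, the estimate \eqref{Z} is always valid with $k=1$. Hence
\[
\Phi[v](x)\lesssim\eta^2\sum_{r\in2^{\mathbb Z}}(r\jx)^{-1}\min(1,r\jx)^{d-3}\lesssim\eta^2.
\]
Together with \eqref{xF}, this gives $\||x|\Phi[v]v\|_2+\|\Phi[v]\nabla v\|_2\lesssim\eta^3$.

\smallskip\noindent\textbf{Step 2: Reduction.} The kernel $|x|^{-4}$ is positive definite, so $P(w)\lesssim P(u)+P(v)$. Thus $\|w\|^2+P(w)\lesssim\Lambda$. By \eqref{zinf},
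\[
\|\Phi[w]\nabla v\|_{L^2(|x|\le1)}\lesssim\eta\|\Phi[w]\|_{d/2}\lesssim\eta\Lambda.
\]
It therefore remains to prove that
\begin{equation}\label{goal}
\||x|\Phi[w]\zeta\|_2\lesssim\eta\Lambda^{7/16}.
\end{equation}
For any $\rho>0$ we have $\int_{|x|<\rho}|w|^2\le4\rho^2P(w)^{1/2}$ and $\int_{|x|\ge\rho}|w|^2\le\rho^{-2}$. Taking $\rho=\Lambda^{-1/8}$ gives
\begin{equation}\label{mass}
\|\jx w\|_2^2\lesssim\Lambda^{1/4}.
\end{equation}

For $R=1,2,4,\dots$ let $A_R:=\{R\le\jx<2R\}$ and $A_R^*:=\{R/2\le\jx<4R\}$. Put
\[
M_R:=\int_{A_R^*}|w|^2,\qquad P_R:=P(1_{A_R^*}w),\qquad n_r(x):=\int_{B(x,r)}|w|^2.
\]
By \eqref{mass} and bounded overlap,
\begin{equation}\label{sums}
\sum_RR^2M_R\lesssim\Lambda^{1/4},\qquad\sum_RP_R\lesssim\Lambda.
\end{equation}
For $x\in A_R$, with $r$ running over powers of $2$,
\[
\Phi[w](x)\lesssim R^{-4}\|w\|_2^2+\sum_{r\le R/2}r^{-4}n_r(x).
\]
By \eqref{mass} and Hardy's inequality, the first term contributes $O(\eta\Lambda^{1/4})$ to \eqref{goal}. So it suffices to show that
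\begin{equation}\label{goal2}
\sum_R\Big(\sum_{r\le R/2}J_{R,r}^{1/2}\Big)^2\lesssim\eta^2\Lambda^{7/8},\qquad J_{R,r}:=r^{-8}\int_{A_R}|x|^2n_r^2\zeta^2.
\end{equation}
Here $B(x,r)\subset A_R^*$ for $x\in A_R$. Let $Y_{R,r}:=\sup_{z\in A_R^*}\int_{B(z,r)}\zeta^2$.

\smallskip\noindent\textbf{Step 3: The case $k=2$.} Since $d\ge5$, \eqref{Z} gives $Y_{R,r}\lesssim\eta^2r^5/R$. By Fubini's theorem,
\[
\int_{A_R}n_r^2\zeta^2\le Y_{R,r}\iint_{\substack{z,z'\in A_R^*\\|z-z'|<2r}}|w(z)|^2|w(z')|^2\,dz\,dz'\lesssim Y_{R,r}\min(M_R^2,r^4P_R).
\]
Thus $J_{R,r}\lesssim\eta^2R\min(r^{-3}M_R^2,\,rP_R)$. Summing two geometric series, we get
\[
\Big(\sum_rJ_{R,r}^{1/2}\Big)^2\lesssim\eta^2(R^2M_R)^{1/2}P_R^{3/4}.
\]
By the Cauchy--Schwarz inequality and \eqref{sums}, the sum over $R$ is $O(\eta^2\Lambda^{1/8+3/4})$.

\smallskip\noindent\textbf{Step 4: The case $k=1$.} Now $d\ge6$, and \eqref{Z} gives $Y_{R,r}\lesssim\eta^2r^6R^2$. Apply Lemma \ref{l:spread} to $1_{A_R^*}w$ and to $\nabla w$, and use \eqref{morrey}. This gives
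\[
|x|\,n_r(x)\lesssim r\min(M_R,r^2\Lambda)\qquad(x\in A_R).
\]
By Fubini's theorem, $\int_{A_R}n_r\zeta^2\le M_RY_{R,r}$. Hence $J_{R,r}\lesssim\eta^2R^3M_R\min(r^{-1}M_R,\,r\Lambda)$, and
\[
\Big(\sum_rJ_{R,r}^{1/2}\Big)^2\lesssim\eta^2(R^2M_R)^{3/2}\Lambda^{1/2}.
\]
By \eqref{sums}, the sum over $R$ is $O(\eta^2\Lambda^{3/8+1/2})$. This proves \eqref{goal2} in both cases.
\end{proof}

\subsection{Virial identity}

Let $u$ be as in Proposition \ref{p:vir}. Apply Lemma \ref{l:dec} to $h$, and put
\[
v(t):=e^{it\Delta}v_0,\qquad w:=u-v,\qquad V(t):=\int|x|^2|w|^2,\qquad D(t):=\Im\int\bar w\,x\cdot\nabla w.
\]
Then $V(0)\lesssim\eta^2$, $\|v(t)\|\lesssim\eta$, and $i\partial_tw+\Delta w=-F(u)$. Since $u\in C([0,t_1];X)$, Proposition \ref{p:cauchy} and \eqref{xF} show that $F(u)\in L^1([0,t_1];\Sigma)$. The free group is continuous on $\Sigma$, so $w\in C([0,t_1];\Sigma)$. The functions $V$ and $D$ are absolutely continuous, with
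\[
V'=4D-2\Im\int|x|^2\bar wF(u),\qquad D'=2\|w\|^2-\langle F(u),2x\cdot\nabla w+dw\rangle.
\]
Indeed, these are identities for the inhomogeneous linear equation. They hold for Schwartz data and forcing, and they extend by density.

For $\varphi\in C_c^\infty$, symmetrizing the kernel gives
\[
\langle F(\varphi),2x\cdot\nabla\varphi+d\varphi\rangle=-\int|\varphi|^2\,x\cdot\nabla\Phi[\varphi]=2P(\varphi).
\]
The outer terms are also equal for $\varphi\in X$. To see this, approximate $\varphi$ in $X$ by $\varphi_n\in C_c^\infty$, using radial cut-offs and mollifiers. Then $xF(\varphi_n)\rightharpoonup xF(\varphi)$ in $L^2$ by \eqref{xF}. We obtain
\[
V'-4D=-2\Im\int|x|^2\Phi[u]\bar wv,\qquad D'-2K(u)=2\big(\|w\|^2-\|u\|^2\big)+\langle F(u),2x\cdot\nabla v+dv\rangle.
\]

Since $K(u)\le0$, we have $\|u\|^2=4E(u)+|K(u)|$ and $P(u)=\|u\|^2+|K(u)|$. So $\Lambda\lesssim1+|K(u)|$. Moreover, by Hardy's inequality,
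\[
|\langle F(u),2x\cdot\nabla v+dv\rangle|\lesssim V^{1/2}\|\Phi[u]\nabla v\|_2+\big(\|v\|+\|u\|\big)\||x|\Phi[u]v\|_2.
\]
Lemma \ref{l:key} now shows that, as long as $V\le1$,
\begin{equation}\label{VD}
V'\le4D+C\eta V^{1/2}\big(1+|K(u)|^{7/16}\big),\qquad D'\le-|K(u)|+C\eta.
\end{equation}

We also need a bound in the spirit of Banica's inequality \cite{Ban}. Write $e^{-i\theta}w=w_1+iw_2$ with $\theta$ constant and $w_1,w_2$ real. Then $D=\int w_1(2x\cdot\nabla w_2+dw_2)$, so $|D|\lesssim V^{1/2}\|w_2\|$. Each element of $\cW$ is real up to a constant phase. Choosing $\theta$ accordingly, we get
\begin{equation}\label{banica}
|D(t)|\lesssim V(t)^{1/2}e(t).
\end{equation}

\subsection{Conclusion}

Let $V^*(t):=\max_{[0,t]}V$, and suppose that $V^*(t)\le1$. Put $a:=\eta V^*(t)^{1/2}$. By \eqref{VD},
\begin{gather}
D(t)\le D(0)-Q(t)+C\eta t,\label{Dint}\\
V(t)+4\int_0^t(t-s)|K(u(s))|\,ds\le V(0)+4|D(0)|t+C\eta t^2+Cat+Ca\int_0^t|K(u(s))|^{7/16}ds.\notag
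\end{gather}
Young's inequality gives
\[
Ca|K|^{7/16}\le(t-s)|K|+C'a^{16/9}(t-s)^{-7/9}.
\]
The integral of the last term over $s\in[0,t]$ is a multiple of
\[
a^{16/9}t^{2/9}\le a^2+at\lesssim\eta\big(V^*(t)+t^2\big).
\]
By \eqref{banica}, $|D(0)|\lesssim\eta e(0)$. Since $\int_0^t(t-s)|K(u(s))|\,ds=\int_0^tQ$, we arrive at
\[
V(t)+3\int_0^tQ\le Cb+C\eta V^*(t).
\]
For small $\eta_0$ this gives $V^*(t)\lesssim b\lesssim\eta_0$. By continuity, the assumption $V^*\le1$ holds on all of $[0,t_1]$, and the first estimate in \eqref{vir} follows. The second follows from \eqref{Dint}, \eqref{banica} and $V\lesssim b$. \qed

\section{Proof of Proposition \ref{p:one}}\label{s:one}

\subsection{Setting}

By continuity $m(t_a)=A\epsilon$, and $u(t_a)$ is outgoing by Proposition \ref{p:eject}(3). So $m$ increases to $\delta_X$ at a time $t_X\in(t_a,t_b)$. We translate time so that $t_a=0$.

\subsection{Blow-up region}

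Assume the hypotheses of part (2), and suppose that $t_b<T_+(u)$. Then $m(t_b)=A\epsilon$. By Proposition \ref{p:var}, $-K(u)\gtrsim m$ on $[0,t_b]$.

Phase rotation and scaling preserve $\dot H^1_G$, so we may assume $\theta(0)=\sigma(0)=0$. Proposition \ref{p:mod} gives $|y(0)|\lesssim\epsilon$, and thus $\|u(0)-W\|\lesssim\epsilon$. Since $m$ is translation invariant, the first estimate in \eqref{eject} applies. It yields
\begin{equation}\label{gain}
t_X\lesssim\log(1/\epsilon),\qquad\int_0^{t_X}|K(u)|\,dt\gtrsim1.
\end{equation}

Let $R:=\epsilon^{-2/3}$ and $\tilde u(t):=u(R^2t)^{[R]}$. Put $f:=\phi W^{[R]}$ and $h:=\tilde u(0)-f$. Since $d\ge5$, the explicit form of $W$ gives
\[
\||x|f\|_2\lesssim R^{-2}\||x|W\|_{L^2(|x|\le2R)}\lesssim R^{-3/2}=\epsilon,\qquad\|h\|\lesssim\epsilon+R^{-\frac{d-2}2}\lesssim\epsilon.
\]
We apply Proposition \ref{p:vir} to $\tilde u$, with $\eta=C\epsilon$ and $t_1:=\min(\epsilon^{1/2},R^{-2}t_b)$. Then $e(0)\lesssim\epsilon$ and $b\lesssim\epsilon^2$. By \eqref{gain},
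\[
Q(t)\gtrsim R^{-2}=\epsilon^{4/3}\quad\text{for }t\ge R^{-2}t_X,\qquad\text{and}\qquad R^{-2}t_X\ll\epsilon^{1/2}.
\]
If $t_1=\epsilon^{1/2}$, the first estimate in \eqref{vir} gives $\epsilon^{11/6}\lesssim\epsilon^2$. If $t_1=R^{-2}t_b$, then $e(t_1)\lesssim\epsilon$, and the second estimate gives $\epsilon^{4/3}\lesssim\epsilon^{3/2}$. Both are false for small $\epsilon$. This proves part (2).

\subsection{Invariant cones}

For $z\in\dot H^1$ put
\[
z^\circ:=z-\ell_+(z)g_+,\qquad|z|_*:=\max\big(|\ell_+(z)|,\|z^\circ\|\big)\sim\|z\|,\qquad\mathcal C:=\{z:|\ell_+(z)|>\|z^\circ\|\}.
\]

\begin{lemma}\label{l:cone}
There are $L,\delta_L>0$ with the following property. Suppose that $\|\varphi-W\|$, $\|\psi-W\|$ and $|p|$ are at most $\delta_L$. Let $z:=\psi-\varphi$ and $z':=\sT_p\big(S(L)\psi-S(L)\varphi\big)$.
\begin{enumerate}
\item If $z\in\mathcal C$, then $z'\in\mathcal C$ and $e^{\mu L/2}\le\ell_+(z')/\ell_+(z)\le2e^{\mu L}$.
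\item If $z'\notin\mathcal C$, then $|z'|_*\le e^{\mu L/4}|z|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $S(t)$ at $W$ is the linearized flow $e^{-it\cL}$. It multiplies $\ell_\pm$ by $e^{\pm\mu t}$. It also conserves $B$, by \eqref{Eexp} and the conservation of energy. Write
\[
e^{-it\cL}z^\circ=e^{-\mu t}\ell_-(z)g_-+\sum_ac_a(t)Z_a+\gamma(t),\qquad\gamma(t)\in H_\perp,\quad\ell_\pm(\gamma(t))=0.
\]
Then $B(\gamma,\gamma)=B(z^\circ,z^\circ)$, so $\|\gamma(t)\|\lesssim\|z^\circ\|$ by \eqref{coer2}. Also $c_a'=\langle-i\cL\gamma,\chi_a\rangle=O(\|z^\circ\|)$. Therefore
\[
\|e^{-it\cL}z^\circ\|\le C_0(1+t)\|z^\circ\|\qquad(t\ge0).
\]
Fix $L$ so large that $C_0(1+L)+1\le e^{\mu L/4}$ and $e^{\mu L}-1\ge e^{\mu L/2}$.

Since $S(L)$ is $C^1$, we have $S(L)\psi-S(L)\varphi=e^{-iL\cL}z+o(\|z\|)$ uniformly as $\delta_L\to0$. The map $\sT_p$ is an isometry, it satisfies \eqref{ellT}, and $\sT_pg_+\to g_+$ as $p\to0$. Hence
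\[
\ell_+(z')=e^{\mu L}\ell_+(z)+o(|z|_*),\qquad\|(z')^\circ\|\le C_0(1+L)\|z^\circ\|+o(|z|_*).
\]
Choose $\delta_L$ so that both errors are at most $|z|_*$. The two claims follow.
\end{proof}

\subsection{Scattering region}

Let $U^\pm(t):=\overline{W^\pm(-t)}$. Proposition \ref{p:eject}(2) applies to $U^\pm$, with $p(-\infty)=0$. Fix a constant $\delta_1\ll\min(\delta_X,\delta_L)$. By \eqref{eject}, after a time translation we have
\begin{equation}\label{Unorm}
\ell_+(U^\pm(0)-W)=\pm\delta_1,\qquad\|U^\pm(t)-W\|\lesssim\delta_1e^{\mu t}\quad(t\le0).
\end{equation}
Here we used that $\Theta$ is constant along any solution with $E\le E(W)$ that does not lie in $\cW$. This follows from \eqref{size} and \eqref{gap} by letting $\epsilon\to0$.

\begin{lemma}\label{l:shadow}
Let $u(t_0)$ be outgoing, with $p(t_0)=0$, $m(t_0)\le\delta_1/2$ and $\Theta(u(t_0))=\mp1$. Then there is $t_1\in(t_0,t_X)$ such that
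\[
\|u(t_1)-U^\pm(0)\|\lesssim m(t_0)^{3/4}.
\]
Moreover, every solution as in Proposition \ref{p:eject}{\rm(2)} equals $U^+$ or $U^-$ up to the symmetries.
\end{lemma}

\begin{proof}
By \eqref{eject}, there is $t_1\in(t_0,t_X)$ with $\ell_+(u(t_1)-W)=\pm\delta_1$. The same estimates give
\[
\|u(t)-W\|\lesssim\delta_1e^{\mu(t-t_1)}\quad(t_0\le t\le t_1),\qquad\delta_1e^{-\mu(t_1-t_0)}\sim m(t_0).
\]
Let $n:=\lfloor(t_1-t_0)/L\rfloor$, and $z_j:=u(t_1-jL)-U^\pm(-jL)$ for $0\le j\le n$. Since $\ell_+(z_0)=0$, we have $z_0\notin\mathcal C$. By Lemma \ref{l:cone}(1) with $p=0$, no $z_j$ lies in $\mathcal C$. So Lemma \ref{l:cone}(2) and \eqref{Unorm} give
\[
|z_0|_*\le e^{n\mu L/4}|z_n|_*\lesssim\delta_1e^{-3n\mu L/4}\lesssim m(t_0)^{3/4}.
\]
For the last claim, normalize $p(-\infty)=0$. The same argument then works for every $n$, and it gives $z_0=0$.
\end{proof}

We can now prove part (1) of Proposition \ref{p:one}. Normalize $p(t_a)=0$. Lemma \ref{l:shadow} gives $t_1\in(t_a,t_b)$ with $\|u(t_1)-U^-(0)\|\lesssim\epsilon^{3/4}$. The solution $U^-$ scatters forward and never meets $\cW$, so $c_1:=\inf_{t\ge0}\dW(U^-(t))$ is positive. For small $\epsilon$, Proposition \ref{p:cauchy}(3) shows that $u$ scatters forward, and that $\dW(u(t))\ge c_1/2$ for all $t\ge t_1$. Hence $u$ does not return to $\cX_\epsilon$. \qed

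\section{Proof of Proposition \ref{p:asy}}\label{s:asy}

\subsection{Blow-up}

The flow preserves $X$, so we may take $t_0=0$. Suppose that $T_+(u)=\infty$ and $K(u(t))\le-\kappa<0$ for all $t\ge0$.

Let $\eta>0$ be small. Radial cut-offs commute with $O(d)$, so $\phi(\cdot/\rho)u_0\to u_0$ in $X$ as $\rho\to\infty$. We may thus write $u_0=f+h$, where $f\in X$ has compact support and $\|h\|_X\le\eta/2$. Rescaling preserves the norm of $X$, while
\[
\||x|f^{[R]}\|_2=R^{-2}\||x|f\|_2\le\eta/2\qquad\text{for large }R.
\]
Apply Proposition \ref{p:vir} to the solution $u(R^2t)^{[R]}$, with $t_1=1$. It gives
\[
\kappa/2\le\int_0^1Q(t)\,dt\lesssim\eta\,(1+\|u_0\|).
\]
This is false for small $\eta$, so $T_+(u)<\infty$.

\subsection{Scattering}

Let $[t_0,T_+(u))\subset I_+(u)$. If $I_0(u)$ is not empty, Proposition \ref{p:one}(1) applies with $t_a=\max I_0(u)$. If it is empty, then $\Theta(u)=+1$ on all of $I(u)$. In that case $\sup_{I(u)}\|u(t)\|<\|W\|$ by \eqref{gap}, and Theorem \ref{thm:LMZ} applies. \qed

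\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{s:AB}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The set $\cX_\epsilon$ is relatively closed because $m$ is continuous. Part (1) follows from \eqref{size} and \eqref{gap}. In particular $I_\pm(u)$ are open, and any endpoint of one of their components that lies in $I(u)$ belongs to $I_0(u)$.

By Proposition \ref{p:one}(1), no component of $I_+(u)$ has both endpoints in $I(u)$. Hence $I(u)\setminus I_+(u)$ is empty or an interval. If $t\in I_+(u)$ near $T_+(u)$, then $u$ scatters by Proposition \ref{p:asy}(2). Conversely, if $u$ scatters, then
\[
\|u(t)\|^2\to2E(u)<\tfrac12\|W\|^2+2\epsilon^2,
\]
so $t\in I_+(u)$ for large $t$. This proves (2).

On $I_-(u)$ we have $-K(u)\gtrsim\epsilon$ by \eqref{gap}. So (3) follows from Proposition \ref{p:asy}(1). The backward statements follow because $\cX_\epsilon$ and $\Theta$ are invariant under conjugation.
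\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By both parts of Proposition \ref{p:one}, no component of $I(u)\setminus I_0(u)$ has both endpoints in $I(u)$. So $I_0(u)$ is empty or an interval, and all $t$ near $T_+(u)$ lie in the same one of the sets $I_0(u)$, $I_+(u)$, $I_-(u)$. By Proposition \ref{p:asy} and \eqref{gap}, $u_0$ belongs to $\mathcal T_+$, $\mathcal S_+$ or $\mathcal B_+$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In all three cases $\Theta(u(t))$ is constant. In (3) we have $K(u)\le4E(u)-4E(W)<0$, and Proposition \ref{p:asy}(1) applies in both time directions.

In (1), suppose that $u$ does not scatter in some direction. In (2), suppose that $u$ is global in some direction. By time reversal we may assume that this is the backward direction. We have $u_0\in\cH^\epsilon$ for every $\epsilon>0$. Moreover $I_-(u)$ is empty in (1), and $I_+(u)$ is empty in (2). So Theorem \ref{thm:A} in the first case, and Theorem \ref{thm:B} in the second, give $u_0\in\mathcal T_-$ for every small $\epsilon$. Thus $\dW(u(t))\to0$ as $t\searrow-T_-(u)$, and Lemma \ref{l:shadow} identifies $u$.
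\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{s:C}

Consider a solution starting in $\cX_\epsilon$. By Proposition \ref{p:eject}, either it stays in $\cX_\epsilon$ on $[0,T_+)$, or it has a first exit, after which it is outgoing until $m=\delta_X$. We call the value of $\Theta$ in this phase its \emph{exit sign}.

If $m<\delta_X$ on $[0,t]$ and $m(t)>A\epsilon$, then $t$ belongs to this phase. By continuous dependence, the data with a given exit sign therefore form a relatively open subset of $\cX_\epsilon$.

\begin{lemma}\label{l:exit}
Let $\epsilon$ be small, and let $\varphi_0,\psi_0\in\cX_\epsilon$ be within distance $\sqrt\epsilon$ of $W$. Suppose that the forward orbit of $\varphi_0$ stays in $\cX_\epsilon$, and that $z_0:=\psi_0-\varphi_0\in\mathcal C$. Then $\psi_0$ has exit sign $-\sign\ell_+(z_0)$.
\end{lemma}

\begin{proof}
Define $\varphi_{j+1}:=\sT_{p_j}S(L)\varphi_j$, where $p_j$ is chosen so that $\|\varphi_{j+1}-W\|\le\sqrt\epsilon$. This is possible because $\cX_\epsilon$ is invariant under the $\sT_p$ and lies in $B_{C\epsilon}(\cW)$. Since $\|S(L)\varphi_j-W\|\lesssim\sqrt\epsilon$, we have $|p_j|\lesssim\sqrt\epsilon$. Put $\psi_{j+1}:=\sT_{p_j}S(L)\psi_j$ and $z_j:=\psi_j-\varphi_j$.

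Fix a small constant $\delta_2$, and assume $\sqrt\epsilon\ll\delta_2$. By Lemma \ref{l:cone}(1), $z_j$ stays in $\mathcal C$ and $\ell_+(z_j)$ grows geometrically with constant sign, up to a first index $n$ with $|\ell_+(z_n)|\ge\delta_2$. Then $\|z_n\|\lesssim\delta_2$. Up to the corresponding time, the orbit of $\psi_0$ satisfies $\dW\lesssim\delta_2$, and hence $m<\delta_X$. By \eqref{lamell},
\[
\lambda_+(\psi_n)=\ell_+(z_n)+O(\sqrt\epsilon+\delta_2^2).
\]
So $m(\psi_n)>A\epsilon$, and this time belongs to the first outgoing phase. Proposition \ref{p:var} gives $\Theta(\psi_n)=-\sign\ell_+(z_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $u_0\in\mathcal T_+$. Choose $t_0$ so that $u(t)\in\cX_\epsilon$ for all $t\in[t_0,T_+(u))$. By Proposition \ref{p:eject}(3), we may assume $m(t_0)<A\epsilon$. Choose $p$ so that $\varphi_*:=\sT_pu(t_0)$ satisfies $\|\varphi_*-W\|\lesssim\epsilon$. If $u_0\in\dot H^1_G$, then no translation is needed by Proposition \ref{p:mod}, and $\sT_p$ preserves $\dot H^1_G$. For small $r>0$, the open set
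\[
\mathcal O:=\{\varphi_*+h+ag_+:\ \ell_+(h)=0,\ \|h\|<r,\ |a|<2r\}
\]
lies in $\cX_\epsilon$ and within distance $\sqrt\epsilon$ of $W$.

Fix $h$. Lemma \ref{l:exit} with $\varphi_0=\varphi_*$ shows that the exit sign is $-1$ for $a>\|h\|$, and $+1$ for $a<-\|h\|$. Both conditions are open in $a$. So there is a value $a=\mathfrak a(h)$ whose forward orbit stays in $\cX_\epsilon$.

Apply the lemma again, now with $\varphi_0=\varphi_*+h+\mathfrak a(h)g_+$. It shows that the exit sign is $+1$ for $a<\mathfrak a(h)$, and $-1$ for $a>\mathfrak a(h)$. It also shows that
\[
|\mathfrak a(h)-\mathfrak a(h')|\le\|h-h'\|,\qquad\mathfrak a(0)=0.
\]

The map $\sT_pS(t_0)$ is a $C^1$ diffeomorphism near $u_0$. For small $r$, let $\mathcal M$, $\mathcal O_+$ and $\mathcal O_-$ be the preimages of the parts of $\mathcal O$ where $a=\mathfrak a(h)$, $a<\mathfrak a(h)$ and $a>\mathfrak a(h)$. Then $\mathcal M\subset\mathcal T_+$, and $\mathcal O_+\subset\mathcal S_+$ by Proposition \ref{p:one}(1). In the $G$-invariant case, since $g_+$ is radial, the graph restricts to a graph in $\dot H^1_G$. Theorem \ref{thm:B} then gives $\mathcal O_-\cap\dot H^1_G\subset\mathcal B_+$.

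It remains to treat the nine intersections. Clearly $W\in\mathcal T_-\cap\mathcal T_+$. For large $t$, the radial functions $W^\mp(t)$ belong to $\mathcal T_+$ and to the interior of $\cX_\epsilon$. Backward in time, their orbits leave $\cX_\epsilon$ with $\Theta=\pm1$. The same is true for nearby data. By Theorem \ref{thm:B}, a neighborhood of $W^-(t)$ in $\dot H^1_G$ lies in $\mathcal S_-$, and a neighborhood of $W^+(t)$ in $\dot H^1_G$ lies in $\mathcal B_-$. By the first part of the proof, each of these neighborhoods meets $\mathcal S_+$, $\mathcal B_+$ and $\mathcal T_+$. This gives six more intersections. The last two, $\mathcal T_-\cap\mathcal S_+$ and $\mathcal T_-\cap\mathcal B_+$, contain $\overline{W^-(t)}$ and $\overline{W^+(t)}$.
\end{proof}

\end{document}
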